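\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vsigma}{\boldsymbol{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\SP}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\core}{\mathscr{D}_0}
\newcommand{\Done}{\mathscr{D}_1}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\form}{\mathcal{Q}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\DO}{D_{\mathbf{0}}}
\newcommand{\PA}{P^+_{\mathbf{A}}}
\newcommand{\PAm}{P^-_{\mathbf{A}}}
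\newcommand{\PO}{P^+_{\mathbf{0}}}
\newcommand{\ad}{a^\dagger}
\newcommand{\NP}{H^{\mathrm{np}}_\gamma}
\newcommand{\PF}{H^{\mathrm{PF}}_\gamma}
\newcommand{\gnp}{\gamma_{\mathrm{c}}^{\mathrm{np}}}
\newcommand{\gPF}{\gamma_{\mathrm{c}}^{\mathrm{PF}}}
\newcommand{\Snp}{\Sigma_{\mathrm{np}}}
\newcommand{\SPF}{\Sigma_{\mathrm{PF}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[A direct proof of localization in relativistic QED]{A direct proof of exponential localization for hydrogen-like atoms in relativistic quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matte and Stockmeyer showed that the spectral subspaces below the ionization threshold of the no-pair operator and of the semi-relativistic Pauli-Fierz operator are exponentially localized, for every subcritical nuclear charge and every value of the fine-structure constant and of the ultra-violet cut-off. We give a short proof of this result, including the semi-boundedness of both operators. Agmon's weighted energy estimate is applied to those vectors in the spectral subspace which almost maximize the weighted norm. No comparison operator, smoothed spectral projection, or partition of unity is needed.
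\end{abstract}

\maketitle

\section{Introduction}

\noindent
The existence proofs for ground states of atoms in quantum electrodynamics (QED) \cite{BFS,GLL,KMS1,KMS2} depend on knowing that the electron stays near the nucleus at energies below the ionization threshold. Since photons are massless, the spectrum has no gaps there, and one asks for an estimate on whole spectral subspaces. We are concerned with two models having a relativistic electron: the no-pair operator of \cite{LL},
\[
\PA\,(\DA-\gamma/|\V{x}|+H_f)\,\PA\,,
\]
and the semi-relativistic Pauli-Fierz operator (see \cite{MiSp}),
\[
|\DA|-\gamma/|\V{x}|+H_f\,.
\]
In these formulas $\DA$ denotes the Dirac operator with quantized vector potential, $\PA$ its positive spectral projection, and $H_f$ the photon energy. Exponential localization in both models is the main result of Matte and Stockmeyer \cite{MS}.

Their proof follows the scheme of Bach, Fr\"ohlich, and Sigal \cite{BFS} and Griesemer \cite{G}. One constructs a comparison operator without low-lying spectrum, shows that its resolvent remains bounded under conjugation with exponential weights, and expresses a smoothed spectral projection as an integral of resolvent differences. For non-local Hamiltonians this requires a long series of bounds on single and double commutators. K\"onenberg and Matte \cite{KM} streamlined the argument, improved the decay rates, and reached the critical coupling constants; see also the review \cite{KMS3}. They keep the same scheme, and they use results of \cite{KMS2} on the operator domains and essential self-adjointness of the Hamiltonians as an input.

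The proof given here works with quadratic forms and never uses a resolvent of the full Hamiltonian. It rests on three observations.
\begin{enumerate}
\item Let $\Pi$ be the spectral projection and $W$ a bounded weight. On approximate top eigenvectors of $\Pi W^2\Pi$, Agmon's argument for eigenfunctions \cite{Ag} goes through unchanged (Lemma~\ref{le-agmon}). This replaces the entire scheme described above.
\item The operator $H_f^{1/2}$ has a bounded commutator with $\DA$, just as a Lipschitz function of $\V{x}$ has. Nothing else about commutators with the field energy is required (Lemmata~\ref{le-L} and~\ref{le-S}).
\item The real part of the conjugated form is an even analytic function of the decay rate. A uniform bound on it therefore implies an error of second order, and no double commutator has to be computed (Lemma~\ref{le-conj}).
\end{enumerate}
These four lemmata take the place of the nineteen auxiliary results in \cite{MS}. Beyond textbook operator theory we quote only the inequalities of Kato and Tix, which concern an electron without any field. As in \cite{MS}, localization is proved for subcritical $\gamma$. We do not reprove the later refinements of \cite{KM}.

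Several ingredients are borrowed. Testing on a top singular vector is a familiar way to obtain bounds for Sylvester equations and Davis--Kahan type estimates \cite{DK}; we have not seen it used for the present purpose. Analytic families of weights go back to \cite{CT}. A bound as in (2), with other constants, is contained in \cite[Lemma~3.2]{M}, which extends the pull-through estimate of \cite{MS}. The use of the resolvent integral for $\sgn(\DA)$ is taken from \cite{MS}, and Subsection~\ref{ss-sb-np} is a condensed version of an argument found there. The device of adding to the no-pair operator its copy on the negative spectral subspace is taken from \cite{KM}.

\medskip

\noindent
{\em The plan of the paper is the following.} Section~\ref{sec-models} contains the definitions and the theorems, and compares the latter with their counterparts in \cite{MS}. The commutator estimates are derived in Section~\ref{sec-comm}. Semi-boundedness is the subject of Section~\ref{sec-sb} and localization that of Section~\ref{sec-el}. The appendix serves only to compare a prefactor with the one printed in \cite{MS}; the proofs of our theorems do not depend on it.

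\section{Definition of the models and main results}\label{sec-models}

\noindent
Let $\mathcal{A}$ be $\RR^3$ or the complement of a ball centered at the origin. Let $\Fock$ be the bosonic Fock space over $\mathscr{K}:=L^2(\mathcal{A}\times\mathbb{Z}_2,dk)$, with vacuum $\Omega$ and the usual creation and annihilation operators $\ad(h)$ and $a(h)=\int\overline{h(k)}\,a(k)\,dk$. The dispersion relation is a measurable function with $0\le\omega(k)\le|\V{k}|$, where $\V{k}$ is the wave vector of $k$. We put
\[
H_f:=d\Gamma(\omega)\,,\qquad L:=H_f^{1/2},\qquad\HR:=L^2(\RR^3,\CC^4)\otimes\Fock\,.
\]
By $\core$ we denote the algebraic tensor product of $C_0^\infty(\RR^3,\CC^4)$ with the space of finite-particle vectors having continuous, compactly supported components. Scalar products are linear in the second entry, $\jy:=(1+y^2)^{1/2}$, and $C$ stands for universal constants which may change from line to line.

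\begin{hypothesis}\label{hyp}
The form factor $\V{G}_{\V{x}}(k)\in\CC^3$ is measurable, and it is bounded and continuously differentiable in $\V{x}$. There are $d_{-1},d_0,d_1\in(0,\infty)$ such that, for $\ell\in\{-1,0,1\}$,
\[
2\int\omega(k)^\ell\,\|\V{G}(k)\|_\infty^2\,dk\le d_\ell^2\,,\qquad
2\int\frac{\|\nabla\wedge\V{G}(k)\|_\infty^2}{\omega(k)}\,dk\le d_1^2\,,
\]
where $\|\cdot\|_\infty$ is the supremum over $\V{x}$.
\end{hypothesis}

\noindent
This is the hypothesis of \cite{MS} without its condition for $\ell=2$. It is assumed throughout. The vector potential is $\V{A}:=\ad(\V{G}_{\V{x}})+a(\V{G}_{\V{x}})$. We call it {\em commutative} if its components at all points commute, that is, if $\SP{G^{(i)}_{\V{x}}}{G^{(j)}_{\V{y}}}$ is always real. We do not assume this, and we set
\[
\V{b}_{\V{x}}:=i\int\overline{\V{G}_{\V{x}}(k)}\wedge\V{G}_{\V{x}}(k)\,dk\in\RR^3,\qquad
b:=\sup_{\V{x}}|\V{b}_{\V{x}}|\le d_0^2\,.
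\]
In the commutative case $b=0$.

\begin{example}
The physical choice is $\omega(k)=|\V{k}|$, with $\V{G}_{\V{x}}(k)$ a multiple of $\id_{\{|\V{k}|\le\Lambda\}}|\V{k}|^{-1/2}e^{-i\V{k}\cdot\V{x}}\boldsymbol{\ve}(k)$, where the $\boldsymbol{\ve}(k)$ are real, orthonormal, transversal polarization vectors. It satisfies Hypothesis~\ref{hyp} for every charge and every cut-off $\Lambda$, and $\V{A}$ is commutative.\hfill$\diamond$
\end{example}

\noindent
Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the standard Dirac matrices. We have $\|\valpha\cdot\V{z}\|=|\V{z}|$ for real $\V{z}$ and $\|\valpha\cdot\V{z}\|\le\sqrt2\,|\V{z}|$ for complex $\V{z}$. The usual relative bound therefore reads
\begin{equation}\label{rb}
\|\valpha\cdot\V{A}\,\vp\|\le2d_{-1}\|L\vp\|+d_0\|\vp\|\,,\qquad\vp\in\dom(L)\,.
\end{equation}
The operator $\DA:=\valpha\cdot(-i\nabla+\V{A})+\beta$ is essentially self-adjoint on $\core$ (see Lemma~\ref{le-L}), and we keep the symbol for its closure. Since $\beta$ anticommutes with the first summand, $|\DA|\ge1$. We write
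\[
S:=\sgn(\DA)\,,\qquad P^\pm_{\V{A}}:=\tfrac12(1\pm S)\,,
\]
and $\DO$, $\PO$ for the corresponding operators with $\V{A}=\V{0}$. Both Hamiltonians are built from the forms
\begin{align*}
q(\vp,\psi)&:=\SP{|\DA|^{1/2}\vp}{|\DA|^{1/2}\psi}+\SP{L\vp}{L\psi}\,,\\
v(\vp,\psi)&:=\SP{|\V{x}|^{-1/2}\vp}{|\V{x}|^{-1/2}\psi}\,.
\end{align*}
We abbreviate $q[\vp]:=q(\vp,\vp)$, and likewise for other forms. The domain $\form:=\dom(|\DA|^{1/2})\cap\dom(L)$ is a Hilbert space with scalar product $q$.

The critical coupling constants are $\gPF:=2/\pi$ and $\gnp:=2/(2/\pi+\pi/2)$. Both lie in $(\frac12,1)$. They enter through Kato's inequality (see \cite{H}),
\begin{equation}\label{kato}
\gPF\,v[\vp]\le\|(-\Delta)^{1/4}\vp\|^2,\qquad\vp\in H^{1/2}(\RR^3)\,,
\end{equation}
and through the positivity of the Brown--Ravenhall operator, proved by Tix \cite{T} following \cite{EPS},
\begin{equation}\label{tix}
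\gnp\,v[\vp]\le\big\||\DO|^{1/2}\vp\big\|^2,\qquad\vp\in\PO H^{1/2}(\RR^3,\CC^4)\,.
\end{equation}
Both inequalities persist after tensoring with another Hilbert space.

We begin with the no-pair model.

\begin{theorem}\label{thm-sb-np}
Let $\gamma\in(0,\gnp)$ and $\delta>0$. There is a constant $K_{\gamma,\delta}\ge0$, which otherwise depends only on $(d_{-1},d_0,d_1)$ and tends to zero with this triple, such that
\[
\gamma\,v[\psi]\le\big\||\DA|^{1/2}\psi\big\|^2+\delta\,\|L\psi\|^2+K_{\gamma,\delta}\,\|\psi\|^2,\qquad\psi\in\PA\form\,.
\]
\end{theorem}

\begin{proof}
See Subsection~\ref{ss-sb-np}.
\end{proof}

\noindent
By Lemma~\ref{le-S}, $\PA\form$ is a closed subspace of $\form$ in which $\PA\core$ is dense. Applying Theorem~\ref{thm-sb-np} with a slightly larger $\gamma$, we see that $q-\gamma v$ is closed and semi-bounded on $\PA\form$. The associated self-adjoint operator $\NP$ in $\PA\HR$ has $\PA\core$ as a form core, so it is the no-pair operator of \cite{MS}. Its ionization threshold is
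\[
\Snp:=\inf\{q[\psi]:\psi\in\PA\form,\ \|\psi\|=1\}\ge1\,.
\]

\begin{theorem}\label{thm-el-np}
There is a universal constant $\kappa>0$ with the following property. Let $\gamma\in(0,\gnp)$ and $\lambda<\Snp$, and set
\[
\eta:=\gnp-\gamma\,,\qquad E:=K_{\gamma+\eta/2,1}+d_0^2+d_1^2\,,\qquad g:=\frac{\Snp-\lambda}{\Snp+E}\,.
\]
If $a>0$ and $\kappa a^2\le g$, then $\Ran\id_{(-\infty,\lambda]}(\NP)\subset\dom(e^{a|\V{x}|})$ and
\begin{equation}\label{el-np}
\big\|e^{a|\V{x}|}\,\id_{(-\infty,\lambda]}(\NP)\big\|\le\exp\Big(\frac{3\kappa a}{g}+\frac{a}{\eta}\Big)\,.
\end{equation}
\end{theorem}

\begin{proof}
See Subsection~\ref{ss-el-np}.
\end{proof}

\begin{remark}
For a compact interval $I$ with $\lambda:=\max I<\Snp$, the bound of \cite[Theorem~2.2]{MS} is
\[
\big\|e^{a|\V{x}|}\,\id_I(\NP)\big\|\le k_3\,\ve^{-2}(1+|I|)\,e^{k_4a(\Snp+E)/\ve}.
\]
There $E\to0$ as $(d_{-1},d_0,d_1)\to0$, and it is assumed that
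\[
a\le\frac{k_1\,\eta}{\gnp+\gamma}\,,\qquad\ve:=1-\frac{\lambda+E}{\Snp+E}-k_2a^2>0\,.
\]
This follows from \eqref{el-np} with $k_1=1$, $k_2=\kappa$, $k_3=\exp(2)$, and $k_4=3\kappa$. Indeed, $a/\eta\le2$, and since $\NP\ge-E$ we have $\ve\le g\le1$ unless the projection vanishes.

We have corrected a misprint here. The summand $E$ in the numerator of $\ve$ is present in the proof in \cite{MS} but missing in the statement. Without it the case $\V{G}=\V{0}$ would give a common bound on $\|e^{a|\V{x}|}\vp_j\|$ for the infinitely many orthonormal bound states $\vp_j$ of the Brown--Ravenhall operator. As these are bounded in $H^{1/2}$, that would contradict Rellich's theorem.\hfill$\diamond$
\end{remark}

\noindent
We turn to the semi-relativistic Pauli-Fierz model.

\begin{theorem}\label{thm-sb-PF}
For all $\delta>0$ and $\vp\in\form$,
\[
\gPF\,v[\vp]\le\big\||\DA|^{1/2}\vp\big\|^2+\delta\,\|L\vp\|^2+\Big(\big(4+\tfrac{1}{4\delta}\big)d_1^2+\tfrac b2\Big)\|\vp\|^2.
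\]
\end{theorem}

\begin{proof}
See Subsection~\ref{ss-sb-PF}.
\end{proof}

\noindent
Thus $q-\gamma v$ is semi-bounded on $\form$ for $\gamma\le\gPF$, and closed for $\gamma<\gPF$. In the latter case it defines the semi-relativistic Pauli-Fierz operator $\PF$, which has $\core$ as a form core by Lemma~\ref{le-S}. Its ionization threshold is
\[
\SPF:=\inf\{q[\vp]:\vp\in\form,\ \|\vp\|=1\}\ge1\,.
\]
(The semi-boundedness theorems of \cite{MS} also contain an operator inequality of Hardy type and a more detailed lower bound for the no-pair form. We neither use nor reprove these.)

\begin{theorem}\label{thm-el-PF}
Let $\gamma\in(0,\gPF)$, $\eta:=\gPF-\gamma$, and $M:=\SPF+5d_1^2+b$. Assume that $\lambda\in\RR$ and $a\in(0,1)$ satisfy
\[
\ve:=\SPF-\lambda-\rho(a)>0\,,\qquad\text{where}\quad\rho(a):=a^2/\sqrt{1-a^2}\,.
\]
Then $\Ran\id_{(-\infty,\lambda]}(\PF)\subset\dom(e^{a|\V{x}|})$ and
\begin{equation}\label{el-PF}
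\big\|e^{a|\V{x}|}\,\id_{(-\infty,\lambda]}(\PF)\big\|\le\exp\Big(\frac{6\,aM}{\sqrt{\eta}\;\ve}\Big)\,.
\end{equation}
\end{theorem}

\begin{proof}
See Subsection~\ref{ss-el-PF}.
\end{proof}

\begin{remark}\label{rem-PF}
The treatment of this model in \cite[Subsection~4.2]{MS} uses that $\V{A}$ is commutative; a condition ensuring this is added to the hypothesis in \cite{M}. Then $b=0$, and \cite[Theorem~2.5]{MS}, with $k_2=5$, is the bound
\begin{equation}\label{MS-PF}
\big\|e^{a|\V{x}|}\,\id_I(\PF)\big\|\le k_1\,\ve_*^{-2}(1+|I|)\,M\,e^{c(\gamma)aM/\ve_*},
\end{equation}
for $\ve_*:=\SPF-\max I-9a^2/(1-a^2)^2>0$. With $\lambda=\max I$ we have $\ve_*\le\ve$. So \eqref{el-PF} implies \eqref{MS-PF} as soon as $\ve_*^2\le k_1M$. This is trivial for $\ve_*\le1$. Appendix~\ref{app} shows that it holds with a universal $k_1$ whenever $\id_I(\PF)\ne0$. It also shows that for non-commutative $\V{A}$ a term like $b$ cannot be left out of \eqref{MS-PF}.\hfill$\diamond$
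\end{remark}

\section{Commutator estimates}\label{sec-comm}

\noindent
We equip $\Done:=\dom(\DO)\cap\dom(L)$ with the norm $\|\DO\vp\|+\|L\vp\|$. Being a tensor product of cores, $\core$ is dense in $\Done$, and $\DA$ is bounded from $\Done$ to $\HR$ by \eqref{rb}. To avoid domain questions we truncate $L$, setting $L_n:=\min\{L,n\}$.

\begin{lemma}\label{le-L}
$\DA$ is essentially self-adjoint on $\core$, and $\dom(\DA)\cap\dom(L)=\Done$. Each $L_n$ maps $\dom(\DA)$ into itself, and $[\DA,L_n]$ extends to a bounded operator $T_n$ with $\|T_n\|\le2d_1$.
\end{lemma}

\begin{proof}
We have $L_n=\theta(H_f)$ with $\theta(t):=\min\{\sqrt t,n\}$, and
\[
0\le\theta(t+\omega)-\theta(t)\le\omega\,(t+\omega)^{-1/2}.
\]
The pull-through formula $a(k)\,\theta(H_f)=\theta(H_f+\omega(k))\,a(k)$ and the Cauchy--Schwarz inequality give, for $\vp\in\dom(L)$,
\begin{align*}
\big\|[\valpha\cdot a(\V{G}),L_n]\,\vp\big\|
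&\le\int\sqrt2\,\|\V{G}(k)\|_\infty\,\omega(k)\,\big\|(H_f+\omega(k))^{-1/2}a(k)\vp\big\|\,dk\\
&\le d_1\Big(\int\omega(k)\,\big\|(H_f+\omega(k))^{-1/2}a(k)\vp\big\|^2dk\Big)^{1/2}\le d_1\|\vp\|\,.
\end{align*}
The integrals run over $\{\omega>0\}$, outside of which $\V{G}$ vanishes. In the last step we pulled $(H_f+\omega(k))^{-1/2}$ back through $a(k)$ and used $\int\omega\,\|a(k)\psi\|^2dk=\|L\psi\|^2$. The commutator with the creation part is minus the adjoint of this one. Hence $[\valpha\cdot\V{A},L_n]$ extends to a skew-adjoint operator $T_n$ with $\|T_n\|\le2d_1$.

Let $D$ be the symmetric operator $\DO+\valpha\cdot\V{A}$ on $\Done$. Since $\valpha\cdot\V{A}$ is symmetric on $\dom(L)$ and $\Done$ is a core for $\DO$, we have $\dom(D^*)\cap\dom(L)=\Done$. The operator $L_n$ preserves $\Done$, and $[D,L_n]=T_n$ there. By duality it preserves $\dom(D^*)$, and $[D^*,L_n]=T_n$. For $u\in\dom(D^*)$ the vectors $u_n:=(1-L_n/n)u$ thus lie in $\dom(D^*)\cap\dom(L)=\Done$. Moreover, $u_n\to u$ and
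\[
Du_n=(1-L_n/n)D^*u-T_nu/n\longrightarrow D^*u\,.
\]
So $D^*$ is the closure of $D$, and hence of its restriction to $\core$.
\end{proof}

Let $R(y):=(\DA-iy)^{-1}$, $y\in\RR$. By the spectral theorem and $|\DA|\ge1$,
\begin{equation}\label{sgn}
S\vp=\lim_{\tau\to\infty}\int_{-\tau}^\tau R(y)\vp\,\frac{dy}{\pi}\,,\qquad
\big\||\DA|^sR(y)\big\|\le\jy^{s-1},\quad s\in[0,1]\,.
\end{equation}
The same formulas hold for $\DO$.

In the rest of this section $f:\RR^3\to\RR$ is a bounded Lipschitz function with $|\nabla f|\le1$. For $z\in\CC$ we have
\[
e^{zf}\DA\,e^{-zf}=\DA+zB\,,\qquad B:=i\valpha\cdot\nabla f\,,\qquad\|B\|\le1\,,
\]
first on $\Done$ and then on $\dom(\DA)$. In particular $e^{zf}$ is bounded on $\dom(\DA)$ and, by interpolation, on $\dom(|\DA|^{1/2})$. As it commutes with $L$, it is bounded on $\form$. We put $S_z:=e^{zf}Se^{-zf}$ and note that, for $|z|<1$,
\begin{equation}\label{neumann}
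R_z(y):=e^{zf}R(y)\,e^{-zf}=(\DA+zB-iy)^{-1}=\sum_{j=0}^\infty(-z)^jR(y)\big(BR(y)\big)^j.
\end{equation}

\begin{lemma}\label{le-S}
(i) $R(y)$ maps $\dom(L)$ into $\Done$, and
\begin{equation}\label{LR}
\|LR(y)\vp\|\le\jy^{-1}\|L\vp\|+2d_1\jy^{-2}\|\vp\|\,.
\end{equation}
(ii) For $|z|\le1/2$, $S_z$ is a bounded operator on $\dom(L)$ and on $\form$, and
\begin{equation}\label{Sz}
\|S_z\|\le C\,,\qquad q[S_z\vp]\le C\big(q[\vp]+d_1^2\|\vp\|^2\big)\,.
\end{equation}
(iii) $\core$ is dense in $\form$. The space $\PA\core$ is contained in $\Done$, and its closure in $\form$ is $\PA\form$.
\end{lemma}

\begin{proof}
Let $|z|\le1/2$. Then $\|R_z(y)\|\le2/\jy$ by \eqref{neumann}. Since $L_n$ commutes with $B$,
\[
[L_n,R_z(y)]=R_z(y)\,T_n\,R_z(y)\,,\qquad R_z(y)-R(y)=-z\,R(y)\,B\,R_z(y)\,.
\]
The first identity with $z=0$ gives (i), by monotone convergence as $n\to\infty$. Integrating both identities and using \eqref{sgn}, we get
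\[
\big\|[L_n,S_z]\big\|\le\int_\RR\frac{8d_1}{\jy^2}\,\frac{dy}{\pi}=8d_1\,,\qquad
\big\||\DA|^{1/2}(S_z-S)\big\|\le\int_\RR\jy^{-3/2}\,\frac{dy}{\pi}\,.
\]
The second bound yields $\|S_z\|\le C$ and $\||\DA|^{1/2}S_z\vp\|\le C\||\DA|^{1/2}\vp\|$. The first then yields $\|LS_z\vp\|\le C\|L\vp\|+8d_1\|\vp\|$. This proves (ii).

For $\vp\in\form$ the vectors $-iyR(y)\vp\in\Done$ are bounded in $\form$ by (i). As $y\to\infty$ they converge to $\vp$ in $\HR$, hence weakly in $\form$. So $\Done$, and with it $\core$, is dense in $\form$. The remaining claims follow from (ii) with $z=0$ and Lemma~\ref{le-L}.
\end{proof}

For the no-pair operator we also need the block-diagonal part of $q$,
\begin{equation}\label{def-qt}
\tilde q(\vp,\psi):=q(\PA\vp,\PA\psi)+q(\PAm\vp,\PAm\psi)=\tfrac12\,q(\vp,\psi)+\tfrac12\,q(S\vp,S\psi)\,.
\end{equation}

\begin{lemma}\label{le-conj}
Let $\vp\in\form$. For $0\le a<1$,
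\begin{equation}\label{conj-q}
\Re q(e^{af}\vp,e^{-af}\vp)\ge q[\vp]-\rho(a)\,\|\vp\|^2,
\end{equation}
and for $0\le a\le1/2$,
\begin{equation}\label{conj-qt}
\Re\tilde q(e^{af}\vp,e^{-af}\vp)\ge\tilde q[\vp]-Ca^2\big(q[\vp]+d_1^2\|\vp\|^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $\vp\in\Done$. The weights cancel in the term of $q$ that contains $L$. In the other term we insert $|\DA|=S\DA$, \eqref{sgn}, and $R(y)\DA=1+iyR(y)$. Complex conjugation amounts to replacing $a$ by $-a$, so
\[
\Re q(e^{af}\vp,e^{-af}\vp)-q[\vp]=\int_\RR iy\,\Big\langle\vp\,\Big|\,\Big(\frac{R_a(y)+R_{-a}(y)}{2}-R(y)\Big)\vp\Big\rangle\frac{dy}{\pi}\,.
\]
Only the terms $j=2,4,\dots$ of \eqref{neumann} survive. The integral is therefore bounded in modulus by $\|\vp\|^2$ times
\[
\int_\RR\sum_{j=1}^\infty\frac{a^{2j}}{\jy^{2j}}\,\frac{dy}{\pi}=\int_\RR\frac{a^2}{1-a^2+y^2}\,\frac{dy}{\pi}=\rho(a)\,.
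\]
This proves \eqref{conj-q}. Next, since $S$ is unitary and commutes with $|\DA|$,
\[
\tilde q(\vp,\psi)=q(\vp,\psi)-\tfrac12\SP{L\vp}{L\psi}+\tfrac12\SP{LS\vp}{LS\psi}\,,
\]
and only the last term remains to be considered. Both $f$ and $S$ are bounded operators on $\dom(L)$, so
\[
\Phi(z):=\SP{LSe^{\bar zf}\vp}{LSe^{-zf}\vp}=\SP{LS_{-\bar z}\,\vp}{LS_z\vp}
\]
is an entire function. By \eqref{Sz}, $|\Phi(z)|\le C(q[\vp]+d_1^2\|\vp\|^2)$ for $|z|\le1/2$. The function $\frac12(\Phi(z)+\Phi(-z))-\Phi(0)$ vanishes to second order at $0$, and it equals $\Re\Phi(a)-\Phi(0)$ at $z=a$. Schwarz's lemma gives
\[
|\Re\Phi(a)-\Phi(0)|\le Ca^2\big(q[\vp]+d_1^2\|\vp\|^2\big)\,.
\]
Together with \eqref{conj-q} and $\rho(a)\|\vp\|^2\le2a^2q[\vp]$ this proves \eqref{conj-qt}.
\end{proof}

\section{Semi-boundedness}\label{sec-sb}

\subsection{The no-pair operator: Semi-boundedness}\label{ss-sb-np}

\begin{proof}[Proof of Theorem~\ref{thm-sb-np}]
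By Lemma~\ref{le-S}(iii) and Fatou's lemma it suffices to treat a normalized $\psi\in\PA\core\subset\Done$. We put
\[
u:=\psi-\PO\psi\,,\qquad X(t):=2d_{-1}(t+2d_1)+d_0\,,\qquad X:=X(\|L\psi\|)\,.
\]
Since $u=(\PA-\PO)\psi$, formula \eqref{sgn} and the resolvent identity give
\[
u=-\int_\RR(\DO-iy)^{-1}\,\valpha\cdot\V{A}\,R(y)\psi\,\frac{dy}{2\pi}\,.
\]
Here $\|\valpha\cdot\V{A}\,R(y)\psi\|\le X/\jy$ by \eqref{rb} and \eqref{LR}. Hence $\||\DO|^{3/4}u\|\le CX$ by \eqref{sgn}. As $\|u\|\le1$, H\"older's inequality yields
\[
\big\||\DO|^{1/2}u\big\|^2\le\big\||\DO|^{3/4}u\big\|^{4/3}\,\|u\|^{2/3}\le CX^{4/3}.
\]
Let $\eta:=\gnp-\gamma$. The Cauchy--Schwarz inequality, followed by \eqref{tix}, \eqref{kato}, and \eqref{rb}, shows that
\begin{align*}
\gamma\,v[\psi]&\le\gnp\,v[\PO\psi]+(\gamma\,\gnp/\eta)\,v[u]\\
&\le\SP{\psi}{\DO\psi}+(C/\eta)\,\big\||\DO|^{1/2}u\big\|^2\\
&\le\SP{\psi}{\DA\psi}+X+(C/\eta)\,X^{4/3}.
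\end{align*}
Since $\DA\psi=|\DA|\psi$, the theorem holds with
\[
K_{\gamma,\delta}:=\sup_{t\ge0}\big\{X(t)+(C/\eta)\,X(t)^{4/3}-\delta t^2\big\}\,.
\]
Because $4/3<2$, this number is finite and tends to zero with $(d_{-1},d_0,d_1)$.
\end{proof}

\subsection{The semi-relativistic Pauli-Fierz operator: Semi-boundedness}\label{ss-sb-PF}

We pass from $\DA^2$ to $|\DA|$ by means of the quadratic $K$-functional of interpolation theory; cf.\ \cite{BL}. For a self-adjoint operator $Y\ge0$ and any vector $\vp$,
\begin{equation}\label{Kf}
\|Y^{1/2}\vp\|^2=\int_\RR\min_{u\in\dom(Y)}\big\{\|\vp-u\|^2+y^{-2}\|Yu\|^2\big\}\,\frac{dy}{\pi}\,,
\end{equation}
where both sides may be infinite. Indeed, by the spectral theorem the minimum is attained at $u=y^2(Y^2+y^2)^{-1}\vp$ and equals $\SP{\vp}{Y^2(Y^2+y^2)^{-1}\vp}$.

\begin{proof}[Proof of Theorem~\ref{thm-sb-PF}]
For $u\in\HR$ let $|u|(\V{x})$ be the norm of $u(\V{x})$ in $\CC^4\otimes\Fock$. Let $\pi_j:=-i\partial_j+A_j$, and let $\vsigma$ be the vector of $4\times4$ spin matrices. For $u\in\core$ the Clifford relations and the canonical commutation relations give
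\[
\|\DA u\|^2=\|u\|^2+\sum_{j=1}^3\|\pi_ju\|^2+2\Re\SP{u}{\vsigma\cdot a(\nabla\wedge\V{G})\,u}+\SP{u}{\vsigma\cdot\V{b}\,u}\,.
\]
By Hypothesis~\ref{hyp}, $\|\vsigma\cdot a(\nabla\wedge\V{G})u\|\le d_1\|Lu\|$. Since $A_j(\V{x})$ is symmetric, $|u|\,\partial_j|u|=\Re\SP{u(\V{x})}{i(\pi_ju)(\V{x})}$, and thus $|\partial_j|u||\le|\pi_ju|$ almost everywhere. Consequently,
\begin{equation}\label{dia}
\big\|\nabla|u|\big\|^2\le\|\DA u\|^2+2d_1\|u\|\,\|Lu\|+b\,\|u\|^2.
\end{equation}
This extends to all $u\in\Done$, by density and lower semicontinuity of the left side.

Let $\vp\in\form$ be normalized. The minimizer in \eqref{Kf} for $Y=|\DA|$ is $u_y:=y^2R(y)R(-y)\vp$. Two applications of Lemma~\ref{le-S}(i) show that $u_y\in\Done$ and
\[
\|u_y\|\le y^2\jy^{-2},\qquad\|Lu_y\|\le y^2\jy^{-2}\big(\|L\vp\|+4d_1\big)\,.
\]
Now we apply \eqref{Kf} to $Y=\sqrt{-\Delta}$ and $|\vp|$, with $|u_y|$ as a trial function. Using $\||\vp|-|u_y|\|\le\|\vp-u_y\|$ and \eqref{dia}, we find
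\[
\big\|(-\Delta)^{1/4}|\vp|\big\|^2\le\big\||\DA|^{1/2}\vp\big\|^2+\big(2d_1\|L\vp\|+8d_1^2+b\big)\int_\RR\frac{y^2}{\jy^4}\,\frac{dy}{\pi}\,.
\]
The integral equals $1/2$, and the left side is at least $\gPF v[\vp]$ by \eqref{kato}. Finally, $d_1\|L\vp\|\le\delta\|L\vp\|^2+d_1^2/(4\delta)$.
\end{proof}

\section{Exponential localization}\label{sec-el}

\subsection{Outline of the proof}

From now on $f(\V{x}):=\min\{|\V{x}|,N\}$, with an arbitrary $N>0$. Agmon's method bounds $\Re\SP{e^{2af}\psi}{(H-\lambda)\psi}$ from below by a multiple of $\|e^{af}\psi\|^2$ minus a constant. It then uses that this quantity vanishes when $H\psi=\lambda\psi$. On a spectral subspace the quantity has no definite sign. However, we need its sign only on the vectors of almost maximal weighted norm, and there it is asymptotically non-positive.

\begin{lemma}\label{le-agmon}
Let $H$ be a self-adjoint operator, bounded below, in a closed subspace of $\HR$. Let $\Pi:=\id_{(-\infty,\lambda]}(H)\ne0$ and $a_0,\mu,\nu>0$. Assume that, for all $N$ and all normalized $\psi\in\Ran\Pi$,
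\begin{equation}\label{agmon}
\Re\SP{e^{2a_0f}\psi}{(H-\lambda)\psi}\ge\mu\,\big(\|e^{a_0f}\psi\|^2-\nu^2\big)\,.
\end{equation}
Then $\Ran\Pi\subset\dom(e^{a|\V{x}|})$ and $\|e^{a|\V{x}|}\,\Pi\|\le\nu^{a/a_0}$, for $0<a\le a_0$.
\end{lemma}

\begin{proof}
The operator $Z:=\Pi\,e^{2a_0f}\,\Pi$ is bounded and non-negative on $\Ran\Pi$. Hence there are normalized $\psi_j\in\Ran\Pi$ with $Z\psi_j-\|Z\|\psi_j\to0$. The operator $H-\lambda$ maps $\Ran\Pi$ into itself, and it is bounded and non-positive there. Therefore
\begin{align*}
\Re\SP{e^{2a_0f}\psi_j}{(H-\lambda)\psi_j}&=\Re\SP{Z\psi_j}{(H-\lambda)\psi_j}\\
&=\|Z\|\,\SP{\psi_j}{(H-\lambda)\psi_j}+o(1)\le o(1)\,.
\end{align*}
Since $\|e^{a_0f}\psi_j\|^2\to\|Z\|$, \eqref{agmon} gives $\|e^{a_0f}\Pi\|^2=\|Z\|\le\nu^2$. Monotone convergence as $N\to\infty$ settles the case $a=a_0$. The general case follows from H\"older's inequality, $\|e^{a|\V{x}|}\psi\|\le\|e^{a_0|\V{x}|}\psi\|^{a/a_0}$ for $\|\psi\|=1$.
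\end{proof}

To verify \eqref{agmon} we treat the free part of $H$ by Lemma~\ref{le-conj}. In the Coulomb term we simply split the integral at $|\V{x}|=r$. Since $f\le|\V{x}|$, this gives, for $\chi,\psi\in\form$ and $a,r>0$,
\begin{equation}\label{split}
|v(\chi,e^{af}\psi)|\le r^{-1}\|\chi\|\,\|e^{af}\psi\|+e^{ar}\,v[\chi]^{1/2}\,v[\psi]^{1/2}.
\end{equation}
The unweighted factor $v[\psi]$ is bounded on the unit sphere of $\Ran\Pi$ because $\gamma$ is subcritical.

\subsection{The no-pair operator: Localization}\label{ss-el-np}

\begin{proof}[Proof of Theorem~\ref{thm-el-np}]
Let $H:=\NP$ and $M:=\Snp+E$. We may assume that $\Pi:=\id_{(-\infty,\lambda]}(H)\ne0$. Let $\psi\in\Ran\Pi$ be normalized. Theorem~\ref{thm-sb-np} implies $H+E\ge(\eta/2)\,v\ge0$ in the sense of forms, whence
\[
g\le1\,,\qquad v[\psi]\le2M/\eta\,.
\]
Define $h(\vp,\vp'):=\tilde q(\vp,\vp')+E\,\SP{\vp}{\vp'}$ on $\form$. The unitary matrix $\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $\DA$ and commutes with $L$. It thus preserves $q$ and exchanges $\PA\form$ and $\PAm\form$, so that $q\ge\Snp$ on both spaces. In view of \eqref{def-qt}, every $\vp\in\form$ satisfies
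\begin{equation}\label{h}
h[\vp]\ge M\,\|\vp\|^2,\qquad2\,h[\vp]\ge q[\vp]+(d_0^2+d_1^2)\,\|\vp\|^2.
\end{equation}

Let $0<a\le1/2$, and put
\[
\vp:=e^{af}\psi\,,\qquad\chi:=e^{-af}\PA\,e^{af}\vp=\tfrac12(1+S_{-a})\,\vp\,.
\]
We have $\PA e^{2af}\psi\in\PA\form$ and $\PAm\psi=0$. Hence
\begin{equation}\label{identity}
\begin{split}
\SP{e^{2af}\psi}{(H+E)\psi}&=\SP{\PA e^{2af}\psi}{(H+E)\psi}\\
&=h(e^{af}\vp,e^{-af}\vp)-\gamma\,v(\chi,\vp)\,.
\end{split}
\end{equation}
By \eqref{conj-qt} and \eqref{h}, the real part of the first term is at least $(1-Ca^2)\,h[\vp]$. By \eqref{Sz}, Theorem~\ref{thm-sb-PF}, $b\le d_0^2$, and \eqref{h}, we have $\|\chi\|\,\|\vp\|+v[\chi]\le C\,h[\vp]$. So \eqref{split} gives
\[
|v(\chi,\vp)|\le\frac{\|\chi\|\,\|\vp\|+v[\chi]}{r}+\frac{r\,e^{2ar}}{4}\,v[\psi]\le\frac Cr\,h[\vp]+\frac{r\,e^{2ar}M}{2\eta}\,.
\]
Inserting both bounds into \eqref{identity}, we find a universal $\kappa\ge4$ such that
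\[
\Re\SP{e^{2af}\psi}{(H+E)\psi}\ge\Big(1-\frac\kappa4\Big(a^2+\frac1r\Big)\Big)h[\vp]-\frac{r\,e^{2ar}M}{2\eta}\,.
\]

We use this with $a=a_0:=(g/\kappa)^{1/2}\le1/2$ and $r=a_0^{-2}$. The first term on the right is then at least $(1-g/2)M\|\vp\|^2$. Since $\lambda+E=(1-g)M$, we obtain \eqref{agmon} with
\[
\mu=\frac{gM}{2}\,,\qquad\nu=\frac{e^{1/a_0}}{a_0\sqrt{g\eta}}\le\frac{e^{1/a_0}}{a_0^2\sqrt\eta}\le\frac{e^{2/a_0}}{\sqrt\eta}\,.
\]
Lemma~\ref{le-agmon} now yields \eqref{el-np}, because
\[
\frac{\ln\nu}{a_0}\le\frac{2}{a_0^2}+\frac{1}{a_0\sqrt\eta}\le\frac{3}{a_0^2}+\frac1\eta=\frac{3\kappa}{g}+\frac1\eta\,.\qedhere
\]
\end{proof}

\subsection{The semi-relativistic Pauli-Fierz operator: Localization}\label{ss-el-PF}

\begin{proof}[Proof of Theorem~\ref{thm-el-PF}]
Let $H:=\PF$, assume again that $\Pi\ne0$, and let $\psi\in\Ran\Pi$ be normalized. Theorem~\ref{thm-sb-PF} with $\delta=1$ implies $H+M-\SPF\ge\eta\,v\ge0$, whence
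\[
\ve\le M\,,\qquad v[\psi]\le M/\eta\,.
\]
Define $a_0\in(a,1)$ by $\rho(a_0)=\rho(a)+\ve/2$, and put $\vp:=e^{a_0f}\psi$. We use \eqref{conj-q}, and \eqref{split} with $\chi=\vp$. In the latter the region $|\V{x}|\le r$ now contributes at most $e^{2a_0r}v[\psi]$. With $r:=4/\ve$ we get
\begin{align*}
\Re\SP{e^{2a_0f}\psi}{(H-\lambda)\psi}&=\Re q(e^{a_0f}\vp,e^{-a_0f}\vp)-\lambda\,\|\vp\|^2-\gamma\,v[\vp]\\
&\ge\big(\SPF-\rho(a_0)-\lambda-r^{-1}\big)\|\vp\|^2-e^{2a_0r}\,v[\psi]\\
&\ge(\ve/4)\,\|\vp\|^2-e^{8a_0/\ve}M/\eta\,.
\end{align*}
This is \eqref{agmon} with $\mu=\ve/4$ and $\nu=2s\,\eta^{-1/2}e^{4a_0/\ve}$, where $s:=(M/\ve)^{1/2}\ge1$. Since $M\ge1$,
\[
\rho\big(1/(2s)\big)\le1/(2s^2)\le\ve/2\le\rho(a_0)\,,
\]
so that $1/a_0\le2s$. Using $\ln(2t)\le t$ we conclude that
\[
\frac{\ln\nu}{a_0}\le\frac{2s^2}{\sqrt\eta}+\frac4\ve\le\frac{6M}{\sqrt\eta\;\ve}\,,
\]
and Lemma~\ref{le-agmon} yields \eqref{el-PF}.
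\end{proof}

\appendix

\section{The binding energy for large field strength}\label{app}

\noindent
We supply the two facts quoted in Remark~\ref{rem-PF}.

\subsection*{Commutative vector potentials}
With $m:=d_1^{2/3}$ we show that
\begin{equation}\label{binding}
\inf\sigma(\PF)\ge-6m\,,\qquad\SPF\le1+Cm\,.
\end{equation}
If $\id_I(\PF)\ne0$, this gives $\ve_*^2\le(1+Cm)^2\le CM$, as claimed.

For the first bound we repeat the last paragraph of Subsection~\ref{ss-sb-PF} with $(\DA^2+m^2)^{1/2}\le|\DA|+m$ in place of $|\DA|$. The minimizer is now $u_y=y^2R(s)R(-s)\vp$, where $s^2=y^2+m^2$. By \eqref{LR},
\[
\|u_y\|\le y^2s^{-2},\qquad\|Lu_y\|\le y^2s^{-2}\big(\|L\vp\|+4d_1/m\big)\,.
\]
Since $\int_\RR y^2s^{-4}\,dy/\pi=1/(2m)$ and $b=0$, the result for normalized $\vp$ is
\[
\gPF v[\vp]\le\big\||\DA|^{1/2}\vp\big\|^2+m+\frac{d_1}{m}\Big(\|L\vp\|+\frac{4d_1}{m}\Big)\le q[\vp]+6m\,.
\]

For the second bound we put the soft photons into the Poincar\'e gauge. Let $\V{G}^<:=\id_{\{\omega\le m\}}\V{G}$, $\V{G}^>:=\V{G}-\V{G}^<$, and $w_{\V{x}}:=\int_0^1\V{x}\cdot\V{G}^<_{t\V{x}}\,dt$. Then
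\[
\V{F}_{\V{x}}:=\V{G}_{\V{x}}-\nabla w_{\V{x}}=\V{G}^>_{\V{x}}-\int_0^1t\,\V{x}\wedge(\nabla\wedge\V{G}^<)_{t\V{x}}\,dt\,,
\]
and $w\in C^1(\RR^3,\mathscr{K})$ by dominated convergence. For $|\V{x}|\le1/m$, Hypothesis~\ref{hyp} gives
\[
\|\omega^{1/2}w_{\V{x}}\|+\|\omega^{-1/2}\V{F}_{\V{x}}\|\le Cm^{1/2},\qquad\|\V{G}^>_{\V{x}}\|+\|\V{F}_{\V{x}}\|\le Cm\,.
\]
Commutativity implies $\Im\SP{w_{\V{x}}}{\V{G}_{\V{x}}}=-\int_0^1\Im\SP{\V{x}\cdot\V{G}^>_{t\V{x}}}{\V{G}^>_{\V{x}}}\,dt$. Hence $\V{c}_{\V{x}}:=\Im\SP{w_{\V{x}}}{\V{F}_{\V{x}}+\V{G}_{\V{x}}}$ satisfies $|\V{c}_{\V{x}}|\le Cm$ on this ball. Take a smooth normalized spinor $\chi$ supported in the ball, with $\|\nabla\chi\|\le Cm$. Put $W_{\V{x}}:=\exp(-i\ad(w_{\V{x}})-ia(w_{\V{x}}))$ and $\psi(\V{x}):=\chi(\V{x})\otimes W_{\V{x}}\Omega$. Differentiating $W_{\V{x}}\Omega=e^{-\|w_{\V{x}}\|^2/2}e^{-i\ad(w_{\V{x}})}\Omega$, we obtain
\[
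(-i\nabla+\V{A})\,\psi=W_{\V{x}}\big(-i\nabla+\ad(\V{F}_{\V{x}})-\V{c}_{\V{x}}\big)\,\chi\otimes\Omega\,.
\]
Moreover, $\|LW_{\V{x}}\Omega\|=\|\omega^{1/2}w_{\V{x}}\|$. So $\psi\in\Done$ and $\SPF\le\|\DA\psi\|+\|L\psi\|^2\le1+Cm$. This proves \eqref{binding}.

\subsection*{A non-commutative example}
Let $\mathcal{A}=\RR^3$, $\omega=|\V{k}|$, $s\ge1$, and $\V{G}_{\V{x}}:=s\,(1,i,0)\,u$, where $u\in\mathscr{K}$ is bounded, normalized, and supported in $\{|\V{k}|\le s^{-2}\}$. We may take $d_1=2$ for all $s$. We have $A_1+iA_2=2s\,a(u)$ and $A_3=0$. If $e_1$ is the first basis spinor, then $\valpha\cdot\V{A}$ annihilates $e_1\otimes\Omega$, and thus $\SPF=1$.

Fix a normalized $\zeta\in C_0^\infty(\RR^2)$. Let $\Psi\in L^2(\RR^2,\Fock)$ have as its Fourier transform $\zeta(\xi)$ times the normalized coherent state of the mode $u$ with $a(u)$-eigenvalue $-(\xi_1+i\xi_2)/2$. For normalized $\phi\in H^2(\RR)$ put
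\[
\psi(\V{x}):=s^{3/2}\,\phi(sx_3)\,e_1\otimes\Psi(sx_1,sx_2)\,.
\]
Then $(\pi_1+i\pi_2)\psi=0$, so $\DA^2$ acts as $1-\partial_3^2$ on vectors of this form. It follows that
\[
q[\psi]-\gamma\,v[\psi]\le c_1+s\,\Big\langle\phi\,\Big|\,\Big(|i\partial_t|-\frac{c_2\,\gamma}{1+|t|}\Big)\phi\Big\rangle\,,
\]
where $c_1,c_2>0$ depend only on $\zeta$. If $\phi$ is a bump function of width $\ell$ centered at $0$, the two terms in the scalar product are of order $1/\ell$ and $(\ln\ell)/\ell$. The scalar product is therefore negative for some fixed large $\ell$, and $E_0:=\inf\sigma(\PF)\to-\infty$ as $s\to\infty$. For $I=[E_0,E_0+1]$ and fixed $a$, the left side of \eqref{MS-PF} is at least $1$. Its right side would tend to $0$ if $M$ depended only on $\SPF$ and $d_1$.

\end{document}
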